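\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\blo}{b_{\mathrm{L}}}
\newcommand{\bup}{b_{\mathrm{U}}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\textbf{Semiconstrained Run-Length-Limited Systems:\\
Exact Asymptotics of the Capacity in All Dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A semiconstrained system allows a harmful pattern to occur, but only with
limited frequency. The basic example is the $D$-dimensional $(0,k,p)$-RLL
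system, in which $k+1$ consecutive $1$'s appear along the axes with frequency
at most $p$. Elishco, Meyerovitch and Schwartz found the rate at which its
capacity tends to $1$ as $k$ grows, in one dimension and up to a factor of
about $1.5$.

We find this rate up to a factor of $1+o(1)$, by one formula that holds
uniformly in $p$ and in $D$. No relation between the three parameters is
assumed. The formula shows that the redundancy is linear in $D$ when
$D=o(2^k/k^2)$ and not beyond. It is new even for the fully constrained system,
whose redundancy turns out to saturate at $\log_2 D\approx k+\sqrt{2k/\ln 2}$.
For fixed $k$ we express the limit of the capacity as $D$ grows by a
finite-dimensional formula, and we prove that it is approached at rate
$\Theta(1/D)$ when the constraint is neither full nor redundant. Thus the
redundancy is determined asymptotically whenever $k+D\to\infty$.
\end{abstract}

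\section{Introduction}

In many storage and communication channels, errors are triggered by particular
patterns in the data. A constrained code removes these patterns and pays for
it in rate. Semiconstrained systems (SCSs), introduced by Elishco, Meyerovitch
and Schwartz \cite{EMS16}, reduce the payment by only limiting how often the
patterns occur. A natural first question is how much rate a given limit costs.

The standard test case is the $(0,k,p)$-RLL SCS. It consists of the binary
$D$-dimensional arrays in which the number of occurrences of $1^{k+1}$ parallel
to the axes is at most $p$ per site. We denote its capacity by $C^{(D)}_{k,p}$.
In a uniformly random array this frequency is $D2^{-(k+1)}$, so we write
$p=cD2^{-(k+1)}$ with $c\in[0,1]$. For $p=0$ and fixed $D$, Schwartz and Vardy
\cite{SV11} proved that
$1-C^{(D)}_{k,0}=(1+o(1))D2^{-(k+2)}\log_2e$ as $k\to\infty$. For $D=1$ and
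fixed $c<1$, it was shown in \cite{EMS16} that
\begin{equation}\label{eq:old}
(1+o(1))\frac{\blo(c)}{2^{k+2}}\le 1-C^{(1)}_{k,p}\le
(1+o(1))\frac{\bup(c)}{2^{k+1}},
\end{equation}
for explicit functions $\blo$ and $\bup$. The two sides differ by a factor of
up to about $1.5$. Bounds for $D\ge2$ are also given there, and they do not
match either.

Our first contribution is the exact rate of convergence (Theorem
\ref{th:main}). With $r=k+1$, we prove that as $k\to\infty$,
\begin{equation}\label{eq:intro}
1-C^{(D)}_{k,p}=(1+o(1))\min\left\{\frac1r,\ \min_{s\ge0}
\left(\frac{s^2\log_2e}{2r^2}+\frac{De^{-s}\,\blo(ce^s)}{2^{k+2}}\right)\right\},
\end{equation}
uniformly over all $D\ge1$ and all $c\in[0,1]$, where $\blo$ is taken to be $0$
on $[1,\infty)$. In particular, the lower bound in \eqref{eq:old} is the true
value. For $D=1$ alone this could also be extracted from a transfer matrix. The
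main difficulty is the uniformity in $D$, since three mechanisms compete: one
may suppress long runs individually, bias all of the bits towards $0$, or fix
one bit out of every $r$.

Our second contribution concerns fixed $k$ and growing $D$. For fully
constrained systems the limit of the capacity is the independence entropy
\cite{LMP13,MP14}. It equals $k/(k+1)$ for $(0,k)$-RLL, and rates of
convergence for fully constrained systems are studied in \cite{LMP13}. The limit
theorem was extended to SCSs in \cite{EMS18}, with a slightly relaxed notion of
capacity. There the limit is an optimization over product measures on
arbitrarily long words. For $(0,k,p)$-RLL we reduce it to an optimization over
$k+1$ biases, and we show that the distance from the limit is $\Theta(1/D)$ for
every fixed $0<c<1$ (Theorem \ref{th:dim}).

Let us relate the methods to earlier work. Conditioning on the past in some of
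the coordinates, so that the bits of a line become almost independent, is an
idea from \cite{MP14,EMS18}. Here the dependence that remains along lines is not
treated as an error. We bound it from below and add up the contributions of all
$D$ directions. For a single line we use Janson's argument \cite{Jan90},
together with the exact count of overlapping occurrences from \cite{EMS16}. Our
lower bound on the capacity comes from a soft version of bit stuffing (see
\cite{HCRSW04}).

Counting admissible arrays is also a lower-tail problem for the edges of a
hypergraph. Following the entropy approach of Kozma and Samotij \cite{KS23},
Kwan and Pham \cite{KP26} and, for non-existence probabilities, Jenssen,
Perkins, Potukuchi and Simkin \cite{JPPS26} recently obtained variational
formulas that add a cost for biasing to a Poisson cost. The inner minimum in
\eqref{eq:intro} has the same form, and \cite{JPPS26} also pairs an entropy
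bound with a sequential random construction. Those theorems concern a fixed edge
size, a small density, and edges that rarely overlap. They do not apply here,
where the edge size grows, the density is $1/2$, and occurrences come in
clusters.

Section \ref{sec:pre} fixes the notation and collects some elementary tools.
Section \ref{sec:k} proves \eqref{eq:intro} and derives its consequences.
Section \ref{sec:D} treats fixed $k$, and Section \ref{sec:conc} lists what
remains open.

\section{Preliminaries}\label{sec:pre}

Let $k,D\ge1$, $r=k+1$, and $[n]=\{0,\dots,n-1\}$. We always assume $n\ge3r$.
Entropies are measured in nats, and $\be_1,\dots,\be_D$ are the standard unit
vectors. A \emph{segment} in direction $j$ is a set
$\{x+i\be_j:i\in[r]\}\subseteq[n]^D$, with coordinates taken modulo $n$. For a
binary array $\omega$ on $[n]^D$, let $S(\omega)$ be the number of segments on
which $\omega$ is all ones. Let $S^\circ(\omega)\le S(\omega)$ count only those
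that do not wrap around.

\begin{definition}[\cite{EMS16}]
The admissible arrays and the capacity of the $D$-dimensional $(0,k,p)$-RLL SCS
are
\[
\cB_n=\left\{\omega\in\{0,1\}^{[n]^D}:S(\omega)\le pn^D\right\},\qquad
C^{(D)}_{k,p}=\limsup_{n\to\infty}n^{-D}\log_2|\cB_n|.
\]
\end{definition}

For $D=1$, cyclic and non-cyclic counting give the same capacity \cite{EMS16}.
It is convenient to work with the \emph{redundancy} $R$. We set
\[
R=\left(1-C^{(D)}_{k,p}\right)\ln2,\qquad R_n=\ln2-n^{-D}\ln|\cB_n|,\qquad
\lambda=D2^{-r},\qquad p=c\lambda,
\]
so that $R=\liminf_nR_n$. If $r$ divides $n$, color the site $x$ by
$x_1+\dots+x_D\bmod r$. Every segment contains exactly one site of each color.
An array that vanishes on color $0$ is therefore admissible, and
\begin{equation}\label{eq:frozen}
R\le\frac{\ln2}{r}.
\end{equation}
Other lower bounds on the capacity will come from the following standard
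argument.

\begin{lemma}\label{lem:tile}
If $Y$ is a random binary array on $[n]^D$ with $E[S^\circ(Y)]\le p(n+2)^D$,
then $R\le\ln2-H(Y)/(n+3)^D$.
\end{lemma}
\begin{IEEEproof}
Divide $[b(n+3)]^D$ into $b^D$ cubes of side $n+3$. Place an independent copy
of $Y$ in the first corner of each cube, and put $0$'s elsewhere. The value of
$S$ on the resulting array is the sum of the values of $S^\circ$ on the copies.
As $b\to\infty$, the array is admissible with probability tending to $1$. This
is the law of large numbers if $p>0$, and it holds surely if $p=0$. By the
asymptotic equipartition property,
$|\cB_{b(n+3)}|\ge\exp(b^D(H(Y)-o(1)))$.
\end{IEEEproof}

Taking $Y$ uniform shows that $R=0$ when $c\ge1$. From now on $c\in[0,1]$.

Two functions appear throughout. The first is the entropy lost by a bit that
equals $1$ with probability $(1-u)/2$, where $u\in[0,1]$:
\[
f(u)=\frac{1-u}{2}\ln(1-u)+\frac{1+u}{2}\ln(1+u)
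=\sum_{i\ge1}\frac{u^{2i}}{2i(2i-1)}.
\]
We have $f'=\artanh$, $f(1)=\ln2$, and
$u^2/2\le f(u)\le\min\{u^2,\,u^2/2+u^4\}$. For $\bu\in[0,1]^r$ we write
\[
F(\bu)=\sum_{i\in[r]}f(u_i),\qquad P(\bu)=\prod_{i\in[r]}(1-u_i).
\]
The second function is
\[
\beta(c)=\sup_{t\ge0}\,(\kappa(t)-tc),\qquad\text{where}\quad
\kappa(t)=\frac{e^t-1}{2e^t-1}.
\]
The derivative $\kappa'=e^t/(2e^t-1)^2=(1-\kappa)(1-2\kappa)$ decreases from
$1$ to $0$. For $c\le1$ the supremum is thus attained where $\kappa'(t)=c$. We
allow $t=\infty$ when $c=0$, with the conventions $\kappa=1/2$ and
$\kappa'=t\kappa'=tc=0$. Solving gives $\beta(0)=1/2$, $\beta(c)=0$ for
$c\ge1$, and
\[
\beta(c)=\frac{3-\sqrt{1+8c}}{4}-c\ln\frac{1+4c+\sqrt{1+8c}}{8c},
\qquad 0<c\le1.
\]
The function in \eqref{eq:old} is $\blo=2\beta/\ln2$. Finally, for $m\ge0$ let
\[
G(m)=\sup_{t\ge0}\,(m\kappa(t)-tc).
\]
Then $G(m)=m\beta(c/m)$ for $m>0$. The function $G$ is nonnegative and
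nondecreasing, and $G(\theta m)\le\theta G(m)$ for $\theta\in[0,1]$.

\begin{lemma}\label{lem:elem}
The following inequalities hold.
\begin{enumerate}
\item[(a)] $\kappa(t)-t\kappa'(t)\ge\kappa(t)^2$ for $t\in[0,\infty]$, and
$\beta(c)\ge(1-c)^2/9$ for $c\in[0,1]$.
\item[(b)] $f(\delta+(1-\delta)v)\le f(\delta)+f(v)+\delta v$ for
$\delta,v\in[0,1]$.
\item[(c)] If $\bu\in[0,1]^r$ and $F(\bu)\le\ln2$, then
$P(\bu)\ge\frac1{32}(\ln2-F(\bu))^2e^{-\sqrt{2rF(\bu)}}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) We have $\kappa-\kappa^2-t\kappa'=(e^t-1-t)\kappa'\ge0$. If $\kappa'(t)=c$,
then $\beta(c)=\kappa-t\kappa'\ge\kappa^2$ and
$1-c=3\kappa-2\kappa^2\le3\kappa$.

(b) With $w=\delta+(1-\delta)v$ we have
$\partial_\delta\partial_vf(w)=(1-w)f''(w)-f'(w)\le1/(1+w)\le1$. Integrate over
$[0,\delta]\times[0,v]$.

(c) Write $F=F(\bu)$, and assume that $u_0$ is the largest entry. Since
$\artanh v\le v/\sqrt{1-v^2}$,
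\[
\ln2-F\le\ln2-f(u_0)=\int_{u_0}^1\artanh v\,dv\le\sqrt{1-u_0^2}
\le\sqrt{2(1-u_0)}.
\]
For $i\ge1$ we have $f(u_i)\le\frac12\ln2<f(0.8)$. Hence $u_i<0.8$, and so
$1-u_i\ge e^{-u_i-2u_i^2}$. It remains to use $\sum u_i^2\le2F$,
$\sum u_i\le\sqrt{2rF}$, and $e^{-4F}\ge1/16$.
\end{IEEEproof}

\section{Bounds on the Capacity and the Rate of Convergence in $k$}
\label{sec:k}

Define
\begin{equation}\label{eq:Lambda}
\Lambda=\min_{s\ge0}\left(\frac{s^2}{2r^2}+\lambda e^{-s}\beta(ce^s)\right)
=\min_{s\ge0}\left(\frac{s^2}{2r^2}+\lambda G(e^{-s})\right).
\end{equation}
Informally, the first term is the cost of giving every bit a bias of $s/r$.
This multiplies the frequency of $1^r$ by about $e^{-s}$. The second term is
the cost of removing the remaining excess, one run at a time.

\begin{theorem}\label{th:main}
For all sufficiently large $k$, all $D\ge1$, and all $c\in[0,1]$,
\[
\left(1-C^{(D)}_{k,p}\right)\ln2=
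\left(1+O\left(k^{-1/3}\ln k\right)\right)
\min\left\{\Lambda,\frac{\ln2}{k+1}\right\}.
\]
The threshold on $k$ and the implied constant are absolute.
\end{theorem}

This is the combination of Theorems \ref{th:upper} and \ref{th:lower} below.
In this section all implied constants are absolute, and ``large $k$'' refers to
an absolute threshold.

\subsection{An Upper Bound on the Capacity}

We begin with a single line. A distribution with fewer occurrences of $1^r$
than its marginals predict must lose entropy. The next two lemmas hold for
every $k\ge1$.

\begin{lemma}\label{lem:line}
Let $Z=(Z_0,\dots,Z_{n-1})$ be a random cyclic binary word with
$q_i=\Pr[Z_i=1]\le1/2$ for all $i$. Then for every finite $t\ge0$,
\[
\sum_iH(Z_i)-H(Z)\ge\kappa(t)\sum_A\prod_{i\in A}q_i-tE[S(Z)],
\]
where $A$ ranges over the $n$ segments.
\end{lemma}
\begin{IEEEproof}
Let $\mu$ be the product measure with marginals $q_i$, and let
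$\psi(t)=E_\mu[e^{-tS}]$. The left-hand side is the relative entropy of the law
of $Z$ with respect to $\mu$. By the Gibbs variational inequality it is at
least $-\ln\psi(t)-tE[S(Z)]$. It therefore suffices to show that
$-\ln\psi(t)\ge\kappa(t)\sum_Ap_A$, where $p_A=\prod_{i\in A}q_i$.

We follow \cite{Jan90}. Let $I_A$ indicate that $A$ is all ones, and consider
$A$ with $p_A>0$. Write $S=S_A'+S_A''$, where $S_A'$ counts the all-ones
segments that meet $A$. Given $I_A=1$, the other bits are independent under
$\mu$, and $S_A''$ keeps its distribution. Harris's inequality \cite{Har60}
states that decreasing functions of independent bits are nonnegatively
correlated. Hence
\[
E_\mu[e^{-tS}\mid I_A=1]\ge E_\mu[e^{-tS_A'}\mid I_A=1]\,E_\mu[e^{-tS_A''}]
\ge E_\mu[e^{-tS_A'}\mid I_A=1]\,\psi(t).
\]
Given $I_A=1$ we have $S_A'=1+J_1+J_2$, where $J_1$ and $J_2$ are the lengths
of the runs of $1$'s adjacent to $A$ on its two sides, each truncated at $k$.
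They are independent because $n\ge3r$, and each is at least $i$ with
probability at most $2^{-i}$. Thus
\[
E_\mu[e^{-tS_A'}\mid I_A=1]\ge\frac{e^{-t}}{(2-e^{-t})^2}=\kappa'(t).
\]
Consequently
$-\psi'(t)=\sum_Ap_AE_\mu[e^{-tS}\mid I_A=1]\ge\psi(t)\kappa'(t)\sum_Ap_A$.
Divide by $\psi$ and integrate.
\end{IEEEproof}

Now let $X$ be uniformly distributed on $\cB_n$. For $0\le j\le D$ and
$x\in[n]^D$, let $T_j(x)$ be the set of sites $y$ such that $(y_1,\dots,y_j)$
strictly precedes $(x_1,\dots,x_j)$ lexicographically. Define
\[
u_j(x)=1-2\Pr\left[X_x=1\mid X_{T_j(x)}\right],\qquad
a_j=n^{-D}\sum_xE[f(u_j(x))]=\ln2-n^{-D}\sum_xH\left(X_x\mid X_{T_j(x)}\right).
\]
Changing a $1$ to a $0$ preserves admissibility, and $x\notin T_j(x)$, so
$u_j(x)\in[0,1]$. By translation invariance,
$\bar u=E[u_j(x)]=1-2\Pr[X_x=1]$ depends on neither $x$ nor $j$.

For $0\le j<D$, choose a segment $A$ in direction $j+1$, uniformly and
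independently of $X$. Let $\bu^{(j)}=(u_j(x))_{x\in A}$ and
$m_j=E[P(\bu^{(j)})]$. Every site lies on $r$ such segments, so
\begin{equation}\label{eq:avg}
E\big[F(\bu^{(j)})\big]=ra_j,\qquad E\Big[\sum_iu^{(j)}_i\Big]=r\bar u.
\end{equation}
The following lemma is the key step. It charges each direction separately.

\begin{lemma}\label{lem:chain}
We have $a_0=f(\bar u)$, $a_D=R_n$, and $a_{j+1}-a_j\ge2^{-r}G(m_j)$ for all
$0\le j<D$.
\end{lemma}
\begin{IEEEproof}
The set $T_0(x)$ is empty, which gives the first claim. The second is the chain
rule for entropy.

Let $\ell$ be a line in direction $j+1$. The set $T=T_j(x)$ is the same for all
$x\in\ell$. Moreover, $T_{j+1}(x)$ contains $T$ as well as the sites
$y\in\ell$ with $y_{j+1}<x_{j+1}$. Since conditioning reduces entropy,
$\sum_{x\in\ell}H(X_x\mid X_{T_{j+1}(x)})\le H(X_\ell\mid X_T)$. Summing over
the lines in direction $j+1$, with $T$ depending on the line, we get
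\[
n^D(a_{j+1}-a_j)\ge\sum_\ell\Big(\sum_{x\in\ell}H(X_x\mid X_T)
-H(X_\ell\mid X_T)\Big).
\]
Apply Lemma \ref{lem:line} to the law of $X_\ell$ given each value of $X_T$.
Its marginals are $(1-u_j(x))/2\le1/2$. Averaging gives
\[
n^D(a_{j+1}-a_j)\ge\kappa(t)2^{-r}n^Dm_j-tE[S_{j+1}(X)],
\]
where $S_{j+1}$ counts the all-ones segments in direction $j+1$. The set
$\cB_n$ is invariant under permutations of the axes, so
$E[S_{j+1}(X)]\le pn^D/D=c2^{-r}n^D$. Take the supremum over $t$.
\end{IEEEproof}

\begin{theorem}\label{th:upper}
For large $k$, $R\ge(1-O(k^{-1/3}\ln k))\min\{\Lambda,(\ln2)/r\}$.
\end{theorem}
\begin{IEEEproof}
We prove the bound for every $R_n$. We may assume that
$rR_n\le(1-2/r)\ln2$, as otherwise it is immediate. Put
$\sigma=r\sqrt{2R_n}\le\sqrt{2r}$ and $m=\min_jm_j$. By Lemma \ref{lem:chain},
$a_j\le R_n$ for all $j$, and
\begin{equation}\label{eq:sum}
R_n\ge f(\bar u)+\lambda G(m).
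\end{equation}
It remains to bound $m$ from below. Let $\bu=\bu^{(j)}$ for an index $j$ with
$m_j=m$.

\emph{Case 1: $\sigma\le r^{1/3}$.} Put $s_0=r\bar u$. Then
$s_0^2/(2r^2)\le f(\bar u)\le R_n$, so $s_0\le\sigma$. Let
\[
U=\sum_iu_i,\qquad w=P(\bu)e^U=\prod_i(1-u_i)e^{u_i}.
\]
From $1-u^2\le(1-u)e^u\le1$ we get
$1\ge w\ge1-\sum u_i^2\ge1-2F(\bu)$. By \eqref{eq:avg}, $E[U]=s_0$ and
$E[w]\ge\theta$, where $\theta=1-\sigma^2/r\ge1/2$. Jensen's inequality, for
the probability measure weighted by $w$, gives
\[
m=E[we^{-U}]\ge E[w]\exp\left(-\frac{E[wU]}{E[w]}\right)
\ge\theta e^{-s_0/\theta}\ge e^{-(s_0+\Delta)},
\qquad\Delta=\frac{2\sigma^2(\sigma+1)}{r}.
\]
Take $s=s_0+\Delta$ in \eqref{eq:Lambda} and use \eqref{eq:sum}:
\[
\Lambda\le\frac{(s_0+\Delta)^2}{2r^2}+\lambda G(m)
\le R_n+\frac{2\sigma\Delta+\Delta^2}{2r^2}
=\left(1+\frac{2\sigma(\sigma+1)}{r}\right)^2R_n
=\left(1+O(r^{-1/3})\right)R_n.
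\]

\emph{Case 2: $\sigma>r^{1/3}$.} By \eqref{eq:avg} and Markov's inequality,
with probability at least $1/r$ we have
\[
F(\bu)\le\frac{rR_n}{1-1/r}\le\left(1-\frac1r\right)\ln2.
\]
On this event, $\sqrt{2rF(\bu)}\le\sigma/\sqrt{1-1/r}\le\sigma+1$. Lemma
\ref{lem:elem}(c) then gives
\[
m\ge\frac{(\ln2)^2}{32r^3}e^{-\sigma-1}\ge r^{-4}e^{-\sigma}.
\]
Take $s=\sigma+5\ln r$. Then $e^{-s}\le m/r$, so
$\lambda G(e^{-s})\le\lambda G(m)/r\le R_n/r$ by \eqref{eq:sum}. Therefore
\[
\Lambda\le\left(\left(1+\frac{5\ln r}{\sigma}\right)^2+\frac1r\right)R_n
=\left(1+O(r^{-1/3}\ln r)\right)R_n,
\]
as required.
\end{IEEEproof}

\subsection{A Lower Bound on the Capacity}

We generate an array one bit at a time. Every bit is slightly biased, and a bit
receives a further bias if it would extend a run whose length is close to $r$.
Only the longest such run, over all directions, is taken into account. This
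keeps the directions from interacting in the estimates.

\begin{theorem}\label{th:lower}
For large $k$, $R\le(1+O(k^{-1}\ln k))\min\{\Lambda,(\ln2)/r\}$.
\end{theorem}
\begin{IEEEproof}
\emph{Step 1: The parameters.} Let $M=\lceil\log_2r\rceil$ and $L=k-M$. For
$t\in[0,\infty]$ write $\kappa=\kappa(t)$ and $\kappa'=\kappa'(t)$, and define
$s\ge0$ and $g$ by
\begin{equation}\label{eq:s}
\lambda\kappa e^{-s}=\frac{s}{r^2},\qquad g=1-2^{-M}\kappa.
\end{equation}
The quantity $e^{-s}\kappa'/g$ is continuous in $t$. It equals $1$ at $t=0$ and
$0$ at $t=\infty$. We may therefore fix $t$ such that
\begin{equation}\label{eq:t}
e^{-s}\kappa'/g=c.
\end{equation}
Put
\[
Q=\frac{s^2}{2r^2}+\lambda e^{-s}(\kappa-t\kappa').
\]
For every $y\ge0$ we have $G(e^{-y})\ge e^{-y}\kappa-tc$. By \eqref{eq:s}, the
convex function $y^2/(2r^2)+\lambda\kappa e^{-y}$ is minimized at $y=s$. Hence
\begin{equation}\label{eq:Q}
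\Lambda\ge\frac{s^2}{2r^2}+\lambda e^{-s}\kappa-\lambda tc
=Q-\lambda e^{-s}t\kappa'\left(\frac1g-1\right)\ge\left(1-\frac2r\right)Q.
\end{equation}
The last step uses $1/g-1\le2\kappa/r$ and
$t\kappa'\kappa\le\kappa^2\le\kappa-t\kappa'$, from Lemma \ref{lem:elem}(a).

If $s>2\sqrt r$, then $\Lambda>(\ln2)/r$, and the theorem follows from
\eqref{eq:frozen}. So assume $s\le2\sqrt r$. By \eqref{eq:frozen} and
\eqref{eq:Q}, it suffices to prove that $R\le(1+O(M/r))Q$.

\emph{Step 2: The bias due to a run.} For $\ell\ge L$ let
\[
g_\ell=1-2^{-\max\{k-\ell,0\}}\kappa,\qquad v_\ell=\frac1{g_\ell}-1\in[0,1],
\]
so that $g_L=g$. For $\ell<L$ let $v_\ell=0$. Then
$1-v_\ell=g_{\ell+1}/g_\ell$ for $L\le\ell<k$, and $1-v_\ell=e^{-t}$ for
$\ell\ge k$. Let $\pi_\ell=\prod_{i<\ell}\frac{1-v_i}{2}$. It follows that
$\pi_\ell=2^{-\ell}g_\ell/g$ for $L\le\ell\le k$, and
$\pi_\ell=\pi_k(e^{-t}/2)^{\ell-k}$ for $\ell>k$. We claim that
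\begin{equation}\label{eq:sums}
\sum_{\ell>k}\pi_\ell=\frac{\kappa'}{2^kg},\qquad
\sum_{\ell\ge L}\pi_\ell v_\ell\le\frac{(M+2)\kappa}{2^kg},\qquad
\sum_{\ell\ge L}\pi_\ell f(v_\ell)\le\frac{\kappa-t\kappa'}{2^kg}.
\end{equation}
The first sum is a geometric series. In the second, each of the $M+1$ terms
with $\ell\le k$ equals $\kappa/(2^kg)$, and the remaining terms add up to at
most this much. For the third, substitute $1+v_\ell=1/g_\ell$ and the values of
$1-v_\ell$ in the definition of $f$. This gives
\[
\pi_\ell f(v_\ell)=\pi_{\ell+1}\ln g_{\ell+1}-\pi_\ell\ln g_\ell
-t\pi_{\ell+1}\mathbf{1}_{\{\ell\ge k\}},
\]
where $t\pi_{\ell+1}$ is read as $0$ if $t=\infty$ and $\ell\ge k$. The sum
telescopes to $-2^{-L}\ln g-t\kappa'/(2^kg)$, and
$-\ln g\le(1-g)/g=2^{-M}\kappa/g$. This proves \eqref{eq:sums}.

\emph{Step 3: The array.} Let $\delta=s/(L-2)=O(r^{-1/2})$. We generate $Y$ on
$[n]^D$ in lexicographic order, without wrapping around, and regard the sites
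outside $[n]^D$ as $0$'s. Let $\rho_j(y)\ge0$ be the number of consecutive $1$'s
among $Y_y,Y_{y-\be_j},Y_{y-2\be_j},\dots$ before the first $0$. Given all of
the earlier bits, set $Y_x=1$ with probability
\[
\tfrac12(1-\delta)(1-V_x),\qquad V_x=\max_{1\le j\le D}v_{\rho_j(x-\be_j)}.
\]
A bit that follows a run of exactly $i$ ones in direction $j$ equals $1$ with
conditional probability at most $\frac12(1-\delta)(1-v_i)$, whatever the rest
of the past is. Conditioning successively, we obtain
\begin{equation}\label{eq:run}
\Pr[\rho_j(y)=\ell]\le\Pr[Y_{y-\ell\be_j}=0]\,(1-\delta)^\ell\pi_\ell.
\end{equation}
For $\ell\ge L$ we have $(1-\delta)^\ell\le e^{-s-2\delta}$. We first bound the
probability on the right of \eqref{eq:run} by $1$, and use \eqref{eq:sums} and
\eqref{eq:s}. For large $k$,
\[
E[V_x]\le De^{-s}\sum_{\ell\ge L}\pi_\ell v_\ell
\le\frac{2(M+2)s}{gr^2}\le\frac sr\le\delta.
\]
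Thus $\Pr[Y_x=0]\le\frac12(1+\delta+E[V_x])\le\frac12e^{2\delta}$ for all
$x\in[n]^D$.

We now return to \eqref{eq:run}. For $\ell\ge L$, let $N_{j,\ell}$ be the
expected number of sites $y$ with $\rho_j(y)=\ell$. On each line in direction
$j$, at most one run of length $\ell$ starts at the boundary. Hence
\begin{equation}\label{eq:N}
N_{j,\ell}\le n^{D-1}\left(\tfrac n2e^{2\delta}+1\right)e^{-s-2\delta}\pi_\ell
\le\tfrac12(n+2)^De^{-s}\pi_\ell.
\end{equation}

\emph{Step 4: Frequency and entropy.} By \eqref{eq:N}, \eqref{eq:sums} and
\eqref{eq:t},
\[
E[S^\circ(Y)]=\sum_j\sum_{\ell>k}N_{j,\ell}
\le(n+2)^D\lambda e^{-s}\kappa'/g=p(n+2)^D.
\]
The chain rule and Lemma \ref{lem:elem}(b) give
\[
n^D\ln2-H(Y)=\sum_xE\left[f(\delta+(1-\delta)V_x)\right]
\le n^Df(\delta)+\sum_j\sum_{\ell\ge L}N_{j,\ell}
\left(f(v_\ell)+\delta v_\ell\right).
\]
Substitute \eqref{eq:N} and \eqref{eq:sums}, apply Lemma \ref{lem:tile}, and
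let $n\to\infty$. Together with \eqref{eq:s}, this yields
\[
R\le f(\delta)+\frac{\lambda e^{-s}(\kappa-t\kappa')}{g}
+\frac{(M+2)\delta s}{gr^2}.
\]
We have $\delta=(1+O(M/r))s/r$, $\delta^2=O(1/r)$, and $1/g=1+O(1/r)$. So the
first term is $(1+O(M/r))s^2/(2r^2)$, and the last term is
$O(M/r)\cdot s^2/r^2$. Hence $R\le(1+O(M/r))Q$.
\end{IEEEproof}

\subsection{The Rate of Convergence in the Different Regimes}

The formula of Theorem \ref{th:main} is governed by the parameter
$\alpha=r^2\lambda=D(k+1)^22^{-(k+1)}$.

\begin{corollary}\label{cor:regimes}
Let $k\to\infty$, where $D$ and $c$ may depend on $k$.
\begin{enumerate}
\item If $D=o(2^k/k^2)$, and in particular if $D$ is fixed, then uniformly in
$c$,
\[
1-C^{(D)}_{k,p}=(1+o(1))\frac{D\,\blo(c)}{2^{k+2}}.
\]
\item Let $c\in(0,1)$ be fixed. If $\alpha\to\alpha_0\in(0,\infty)$, then
\[
r^2R\to\min_{s\ge0}\left(\tfrac12s^2+\alpha_0e^{-s}\beta(ce^s)\right)
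<\alpha_0\beta(c).
\]
If $\alpha\to\infty$, then $r^2R\to\frac12(\ln c)^2$. In both cases the formula
of part 1 fails.
\item Let $p=0$, and define $W>0$ by $We^W=\alpha/2$. Then
\[
R=(1+o(1))\min\left\{\frac{W+W^2/2}{r^2},\frac{\ln2}{r}\right\}.
\]
In particular, if $\log_2D=k+(y+o(1))\sqrt k$ for a fixed $y>0$, then
$k(1-C^{(D)}_{k,0})\to\min\{\frac12y^2\ln2,\,1\}$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
1) Taking $s=0$ gives $\Lambda\le\lambda\beta(c)$, which is less than
$(\ln2)/r$ for large $k$. If $\kappa'(t)=c$, then
$G(e^{-s})\ge\beta(c)-s\kappa(t)$. Minimizing over $s$ and using
$\kappa(t)^2\le\beta(c)$, we get $\Lambda\ge(1-\alpha/2)\lambda\beta(c)$.

2) The minimum in \eqref{eq:Lambda} may be restricted to
$0\le s\le\ln(1/c)$, and $r^2\Lambda\le\frac12(\ln c)^2$. On this interval
$\beta(ce^s)$ is continuous, and it vanishes only at the right endpoint. Both
limits follow. The strict inequality follows from $\beta(ce^s)\le\beta(c)$ by
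taking a small $s>0$.

3) Here $r^2\Lambda=\min_s(s^2+\alpha e^{-s})/2$, and the minimum is attained
at $s=W$. In the special case, $W=(y+o(1))\sqrt k\,\ln2$.
\end{IEEEproof}

Part 1 closes the gap in \eqref{eq:old}, and for $c=0$ it extends the result of
\cite{SV11} to a growing dimension. By part 3, when $p=0$, fixing one bit out
of every $k+1$ becomes asymptotically optimal at $y=\sqrt{2/\ln2}$.

\section{The Rate of Convergence in the Dimension}\label{sec:D}

We now fix $k\ge1$ and let $D$ grow. For $c\in[0,1]$ define
\[
\Gamma(c)=\min\left\{\tfrac1rE[F(\bu)]:E[P(\bu)]=c\right\},
\]
where $\bu$ ranges over the random vectors in $[0,1]^r$. The minimum exists by
compactness. Equivalently, $\Gamma$ is the lower convex envelope of the function
$c\mapsto\min\{F(\bu)/r:\bu\in[0,1]^r,\ P(\bu)=c\}$. It is convex and
nonnegative, and $\Gamma(1)=0$, so it is nonincreasing. It does not depend on
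$D$.

\begin{theorem}\label{th:dim}
For every $k\ge1$ there is a constant $K=K(k)$ such that for all $D\ge1$ and
$c\in[0,1]$,
\[
\left(1-\frac KD\right)\Gamma(c)\le\left(1-C^{(D)}_{k,p}\right)\ln2
\le\Gamma(c).
\]
The order $1/D$ is optimal: for every $c\in(0,1)$ there is
$\epsilon=\epsilon(k,c)>0$ such that $R\le\Gamma(c)-\epsilon/D$ for all
$D\ge1$.
\end{theorem}

The proof requires one estimate on $\Gamma$. The constants $K_1,K_2,K_3$ depend
only on $k$.

\begin{lemma}\label{lem:Gamma}
For $0\le c<m\le1$ we have $\Gamma(c)>0$ and
$\Gamma(c)-\Gamma(m)\le K_1\sqrt{\Gamma(c)}\,(m-c)/\sqrt m$.
\end{lemma}
\begin{IEEEproof}
The vector $(1-c,0,\dots,0)$ shows that $\Gamma(c)\le f(1-c)/r$. In the other
direction, $1-P(\bu)\le\sum u_i\le\sqrt{2rF(\bu)}$, so Jensen's inequality gives
\begin{equation}\label{eq:Glow}
1-c\le r\sqrt{2\Gamma(c)}.
\end{equation}
Suppose that $c\le1/2$. By Lemma \ref{lem:elem}(c),
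$\ln2-F(\bu)\le K_2\sqrt{P(\bu)}$ for every $\bu\in[0,1]^r$. Taking
expectations and using $\Gamma(0)\le(\ln2)/r$, we obtain
$\Gamma(0)-\Gamma(m)\le K_2\sqrt m$. By convexity,
\[
\Gamma(c)-\Gamma(m)\le\frac{m-c}{m}(\Gamma(0)-\Gamma(m))
\le K_2\frac{m-c}{\sqrt m}.
\]
This suffices, since $\sqrt{\Gamma(c)}\ge1/(3r)$ by \eqref{eq:Glow}. If
$c>1/2$, convexity gives
\[
\frac{\Gamma(c)-\Gamma(m)}{m-c}\le\frac{\Gamma(2c-1)-\Gamma(c)}{1-c}
\le\frac{f(2-2c)}{1-c}\le4(1-c),
\]
and we conclude by \eqref{eq:Glow} and $m\le1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:dim}]
We first prove the lower bound on $R$, by proving it for every $R_n$. We may
assume that $c<1$. In the notation of Lemma \ref{lem:chain}, let
$d_j=\Gamma(c)-a_j$. This sequence is nonincreasing, and $d_D=\Gamma(c)-R_n$.
We may thus assume that all of the $d_j$ are positive. By \eqref{eq:avg} and
the definition of $\Gamma$, we have $a_j\ge\Gamma(m_j)$ for $j<D$. Hence
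$m_j>c$ and $d_j\le\Gamma(c)-\Gamma(m_j)$. Lemmas \ref{lem:chain},
\ref{lem:elem}(a) and \ref{lem:Gamma} give
\[
d_j-d_{j+1}\ge2^{-r}m_j\beta(c/m_j)\ge\frac{(m_j-c)^2}{9\cdot2^rm_j}
\ge\frac{d_j^2}{K_3\Gamma(c)}.
\]
Therefore $1/d_{j+1}-1/d_j\ge1/(K_3\Gamma(c))$. Summing over $j$ gives
$d_D\le K_3\Gamma(c)/D$.

For the upper bound on $R$, let $r$ divide $n$, and color the sites as in
Section \ref{sec:pre}. Draw a vector $\bu$ that attains $\Gamma(c)$. Given
$\bu$, choose the bits independently, with a site of color $i$ equal to $1$
with probability $q_i=(1-u_i)/2$. This is the type of construction used in
\cite{LMP13,EMS18}. The resulting array satisfies $E[S(Y)]=pn^D$ and
$H(Y)\ge H(Y\mid\bu)=n^D(\ln2-\Gamma(c))$. Lemma \ref{lem:tile}, with
$n\to\infty$, gives $R\le\Gamma(c)$.

Finally, let $0<c<1$. We perturb the last construction. From here on, constants
may depend on $k$ and $c$. Let $0<\theta\le c/(8r)$ be a small constant, and put
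\[
v=\frac14\left(\frac c4\right)^k,\qquad c'=c+\frac{\theta vc}{2r\lambda}.
\]
Since $\lambda\ge2^{-r}$, we have $c'\le1$ for small $\theta$. Draw $\bu$
attaining $\Gamma(c')$. The event $\cE=\{P(\bu)\ge c/2\}$ has probability at
least $c/2$, and on it every $q_i$ lies in $[c/4,1/2]$. Choose the bits of the
nonzero colors as before.

For a site $x$ of color $0$, let $N_x$ be the number of segments through $x$
whose other $k$ bits are all $1$'s. Given $\bu$, it is a sum of $D$
i.i.d.\ variables with values in $\{0,\dots,r\}$, one for each direction. Each
of them is $0$ with probability at least $1/4$. On $\cE$, each is positive with
probability at least $(c/4)^k$. Thus $vD\le\Var(N_x\mid\bu)\le r^2D$ on $\cE$.
Now choose the bits of color $0$, independently given everything so far, with
$Y_x=1$ having probability
\[
q_0-\mathbf{1}_{\cE}\,\frac\theta D\left(N_x-E[N_x\mid\bu]\right).
\]
On $\cE$ this number lies in $[c/8,5/8]$. Each segment contains exactly one
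site of color $0$, so
\[
n^{-D}E[S(Y)]=\frac1rE[N_xY_x]
=\lambda c'-\frac{\theta}{rD}E\left[\mathbf{1}_{\cE}\Var(N_x\mid\bu)\right]
\le\lambda c'-\frac{\theta vc}{2r}=p.
\]
Given $\bu$, the perturbation has mean $0$ and variance at most
$\theta^2r^2/D$. The binary entropy function has a bounded second derivative on
$[c/8,5/8]$. Hence $H(Y\mid\bu)\ge n^D(\ln2-\Gamma(c')-K'\theta^2/D)$, for a
constant $K'$ that does not depend on $\theta$. By convexity and $\Gamma(1)=0$,
we also have $\Gamma(c')\le\Gamma(c)-(c'-c)\Gamma(c)$. Lemma \ref{lem:tile} now
gives
\[
R\le\Gamma(c)-\frac{\theta}{D}\left(\frac{2^rvc\,\Gamma(c)}{2r}-K'\theta\right).
\]
The expression in parentheses is positive for small $\theta$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We determined the redundancy of the $D$-dimensional $(0,k,p)$-RLL SCS up to a
factor of $1+o(1)$ as $k\to\infty$, with no restriction on $D$ or $p$. We did
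the same for fixed $k$ as $D\to\infty$, where the error term has the optimal
order for $0<c<1$. Every sequence of parameters with $k+D\to\infty$ has a
subsequence of one of these two types, so all asymptotic regimes are covered.
Both upper bounds on the capacity come from the single inequality of Lemma
\ref{lem:chain}.

We do not claim that the error term $O(k^{-1/3}\ln k)$ in Theorem \ref{th:main}
is optimal, nor that $O(1/D)$ is optimal in Theorem \ref{th:dim} when $c=0$.
The exact capacity for given $k$ and $D\ge2$ remains open. It would also be
interesting to treat other offending words, for which the admissible arrays are
no longer closed under changing $1$'s to $0$'s.

\end{document}
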